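\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{On spinors and the Chow ring\\ of the powers of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper concerns a conjecture of Voisin on the powers of a complex projective $K3$ surface $S$. All Chow groups have rational coefficients. The starting point is the following result.

\begin{theo}[Beauville--Voisin \cite{BV}]
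All points of $S$ lying on rational curves have the same class $o\in CH_0(S)$. Every product of two divisors is a multiple of $o$, and $c_2(S)=24\,o$.
\end{theo}

Let $R(S^m)\subset CH(S^m)$ be the subalgebra generated by the pull-backs of the divisors of $S$, of $o$, and of the diagonal $\Delta_S$. In her work on Beauville's splitting problem \cite{Be}, Voisin was led to the following statement.

\begin{conj}[Voisin \cite{Vo}]\label{conj}
The cycle class map is injective on $R(S^m)$ for every $m$.
\end{conj}

Let $V=NS(S)^\perp\subset H^2(S,\mathbb{Q})$ and $b=\dim V$. For dual bases $(D_i)$, $(D_i^\vee)$ of $NS(S)_\mathbb{Q}$, the cycle
$$\pi=\Delta_S-o\times S-S\times o-\sum_iD_i\times D_i^\vee$$
is a symmetric projector. It defines the transcendental motive $\mathfrak{t}(S)=(S,\pi,0)$.

Voisin proved Conjecture \ref{conj} for $m\leq 2b+1$. Yin \cite{Yin} proved that the full conjecture for $S$ is equivalent to the finite-dimensionality of the motive of $S$ in the sense of Kimura \cite{Ki}, that is, to
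$$\textstyle\bigwedge^{b+1}\mathfrak{t}(S)=0.$$
This is a single relation on $S^{2b+2}$. It is known for special surfaces, for instance in Picard number at least $19$ \cite{Pe}; see \cite{Gu} for recent examples. The consequence that Voisin had in view, on the Chow ring of $S^{[n]}$, was proved by Maulik and Negu\c{t} \cite{MN} without using this relation.

We have not succeeded in proving Conjecture \ref{conj}, and we do not verify it for any new surface. What we prove are two criteria for it. The first, which is the main result, says that finite-dimensionality is forced by the existence of spinors in the category of Chow motives.

A \emph{quadratic motive} is a Chow motive $T$ with a symmetric pairing $q:T\otimes T\to\un$ inducing $T\cong T^\vee$, and whose Betti realization $V$ is even, of dimension $b\geq1$. Examples are $\mathfrak{t}(S)(1)$ and the primitive motive of a cubic fourfold, twisted to weight $0$. We write morphisms between tensor products as multilinear expressions in variables; the convention is explained in Section 1. We need three definitions.

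\begin{itemize}
\item A \emph{determinant} is an alternating morphism $\delta:T^{\otimes b}\to\un$ with non zero realization.
\item A morphism $\tau:T^{\otimes N}\to\un$ is \emph{invariant} if
$$\sum_{i=1}^N\tau\big(x_1,\ldots,\,q(v,x_i)u-q(u,x_i)v,\,\ldots,x_N\big)=0.$$
\item A \emph{Clifford module} is a Chow motive $\Sigma$ with a morphism $\gamma:T\otimes\Sigma\to\Sigma$ such that
\begin{equation}\label{cliff}
\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2q(u,v).
\end{equation}
It is \emph{chiral} if there is an $\epsilon\in{\rm End}\,\Sigma$ with $\epsilon\gamma(v)=(-1)^{b+1}\gamma(v)\epsilon$ such that $\epsilon\gamma(e_1)\cdots\gamma(e_b)$ has non zero supertrace on $H^*(\Sigma,\mathbb{C})$. Here $(e_i)$ is an orthonormal basis of $V_\mathbb{C}$.
\end{itemize}

\begin{theo}\label{main}
For a quadratic motive $T$, the following are equivalent.

1) $\bigwedge^{b+1}T=0$ and $T$ has a determinant.

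2) $T$ has a determinant $\delta$ satisfying
\begin{equation}\label{schouten}
\sum_{i=0}^b(-1)^i\,q(w,v_i)\,\delta(v_0,\ldots,\widehat{v_i},\ldots,v_b)=0.
\end{equation}

3) There is an invariant morphism $T^{\otimes N}\to\un$ whose realization is not fixed by $O(V)$.

4) $T$ has a chiral Clifford module.
\end{theo}

No finiteness is assumed of $\Sigma$ in 4), and it need not come from an abelian variety. For a $K3$ surface, (\ref{schouten}) is a relation on $S^{b+2}$ rather than $S^{2b+2}$, and (\ref{cliff}) involves only two copies of $S$, whatever $b$ is.

\begin{coro}\label{coro}
Suppose that $\mathfrak{t}(S)(1)$ satisfies one of these conditions, and let $\delta\in CH^b(S^b)$ be a determinant. Then, for every $m$, the subalgebra of $CH(S^m)$ generated by $R(S^m)$ and the pull-backs of $\delta$ injects into cohomology. In particular, Conjecture \ref{conj} holds for $S$. If ${\rm End}_{Hdg}V=\mathbb{Q}$, this subalgebra maps isomorphically onto the algebra of Hodge classes.
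\end{coro}

The second criterion uses the Hilbert scheme. On a subvariety $W\subset S^{[n]}$ of dimension $n+k$, the $k$-th power of the symplectic form cannot vanish. This has an analogue for Chow motives.

\begin{theo}\label{sub}
Let $W\subset S^{[n]}$ be an irreducible subvariety of dimension $n+k$, with $k\geq1$, and let $\widetilde W$ be a desingularization. Then $\Sym^j\mathfrak{t}(S)$ is a direct summand of the Chow motive $\mathfrak{h}(\widetilde W)$ for all $j\leq k$. In particular, Conjecture \ref{conj} holds for $S$ if $\mathfrak{h}(\widetilde W)$ is finite-dimensional for one such $W$.
\end{theo}

Several ideas used here come from elsewhere. For vector spaces, (\ref{schouten}) is Cramer's rule, one of Weyl's relations among the invariants of $SO(V)$ \cite{We}. The trace computation of Section 2 is the one that, in dimensional regularization, prevents an anticommuting $\gamma_5$ from having its usual trace away from dimension four; see \cite{BM}. Clifford modules in tensor categories are studied in \cite{MS}. Multiplicative lifts such as that of Corollary \ref{coro} go back to O'Sullivan \cite{OS}. The proof of Theorem \ref{sub} adapts Voisin's method of cutting subvarieties of $S^r$ by rational curves \cite{Vo2}.

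Section 1 proves the equivalence of 1), 2) and 3), and Corollary \ref{coro}. Section 2 treats condition 4), and Section 3 proves Theorem \ref{sub}.

\section{Case of a determinant cycle}

We use contravariant Chow motives over $\mathbb{C}$. They form a rigid $\mathbb{Q}$-linear symmetric tensor category with ${\rm End}\,\un=\mathbb{Q}$, and Betti realization is a tensor functor to super vector spaces. For $T=\mathfrak{t}(S)(1)$ we have
$${\rm Hom}(T^{\otimes N},\un)=\pi^{\otimes N}CH^N(S^N),$$
and $q$ is the cycle $\pi$.

A multilinear expression in $N$ variables denotes the morphism with source $T^{\otimes N}$ obtained by permuting the factors as indicated and then applying the morphisms named. Thus (\ref{schouten}) is an identity in ${\rm Hom}(T^{\otimes(b+2)},\un)$. Since $q$ is a duality, it is equivalent to the following identity in ${\rm Hom}(T^{\otimes(b+1)},T)$:
\begin{equation}\label{cramer}
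\sum_{i=0}^b(-1)^i\,\delta(v_0,\ldots,\widehat{v_i},\ldots,v_b)\,v_i=0.
\end{equation}

Given a determinant $\delta$, let $\omega:\un\to T^{\otimes b}$ be its transpose, and put $c=\delta\circ\omega\in\mathbb{Q}$. This number can be computed in cohomology, so
$$c=b!\,\delta(e_1,\ldots,e_b)^2\neq0.$$

\begin{prop}\label{propdet}
If a determinant $\delta$ satisfies (\ref{schouten}), then $\bigwedge^{b+1}T=0$ and
\begin{equation}\label{gram}
b!\,\delta(v_1,\ldots,v_b)\,\delta(w_1,\ldots,w_b)=c\,\det\big(q(v_i,w_j)\big).
\end{equation}
\end{prop}

The proof rests on a combinatorial lemma, which we establish afterwards.

\begin{lemm}\label{subsets}
Let $\Omega$ be a finite set, and let $(\Phi_I)$ be a family of elements of a $\mathbb{Q}$-vector space, indexed by the subsets $I\subset\Omega$ of cardinality $b$. Suppose that $\sum_{I\subset J}\Phi_I=0$ whenever $|J|=b+1$.

1) If $|\Omega|=2b+1$, all the $\Phi_I$ vanish.

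2) If $|\Omega|=2b$, then $\Phi_I=(-1)^b\Phi_{I^c}$ for all $I$.
\end{lemm}

{\bf Proof of Proposition \ref{propdet}.}
Let $r$ be $b$ or $b+1$, and let $A:T^{\otimes r}\to M$ be an alternating morphism to any motive. Put $\Omega=\{1,\ldots,b+r\}$. For $I\subset\Omega$, let $v_I$ be the list of the $v_i$, $i\in I$, in increasing order, and let $s(I)$ be the sign of the shuffle $(I,I^c)$. For $|I|=b$, define
$$\Phi_I=s(I)\,\delta(v_I)\,A(v_{I^c})\in{\rm Hom}(T^{\otimes(b+r)},M).$$
If $J=\{j_0<\cdots<j_b\}$ and $I=J\setminus\{j_i\}$, then, $A$ being alternating,
$$\Phi_I=s(J)\,(-1)^{b-i}\,\delta(v_I)\,A(v_{j_i},v_{J^c}).$$
Hence (\ref{cramer}) gives $\sum_{I\subset J}\Phi_I=0$, and Lemma \ref{subsets} applies.

Take first $r=b+1$, with $A$ the projection onto $\bigwedge^{b+1}T$. We get $\delta\otimes A=0$. Composing with $\omega\otimes{\rm id}$ gives $cA=0$, so $\bigwedge^{b+1}T=0$.

Take next $r=b$. As $s(I^c)=(-1)^bs(I)$, we get
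$$\delta(u_1,\ldots,u_b)\,A(v_1,\ldots,v_b)=\delta(v_1,\ldots,v_b)\,A(u_1,\ldots,u_b).$$
Apply this to the morphism $A:T^{\otimes b}\to(T^{\otimes b})^\vee$ defined by $\det(q(v_i,w_j))$, and compose with $\omega$ in the variables $u_i$. Since $A\circ\omega$ corresponds to $b!\,\delta$, this gives (\ref{gram}).
\cqfd

{\bf Proof of Lemma \ref{subsets}.}
Let $K\subset\Omega$ with $|K|>b$. Summing the hypothesis over all $J\subset K$ counts each $I\subset K$ exactly $|K|-b$ times. Therefore
\begin{equation}\label{big}
\sum_{I\subset K}\Phi_I=0.
\end{equation}
Fix $I_0$ of cardinality $b$. Inclusion--exclusion gives
$$\sum_{B\subset I_0}(-1)^{|B|}\sum_{I\subset B^c}\Phi_I
=\sum_I\Phi_I\sum_{B\subset I_0\setminus I}(-1)^{|B|}=\Phi_{I_0}.$$
If $|\Omega|=2b+1$, each inner sum on the left vanishes by (\ref{big}). If $|\Omega|=2b$, only the term $B=I_0$ remains, and it equals $(-1)^b\Phi_{I_0^c}$.
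\cqfd

We now relate (\ref{schouten}) to invariance.

\begin{lemm}\label{inv}
A determinant is invariant if and only if it satisfies (\ref{schouten}).
\end{lemm}

{\bf Proof.}
Denote the left hand side of (\ref{schouten}) by $U(w;v_0,\ldots,v_b)$. It is alternating in the $v_i$. With $x=(x_1,\ldots,x_b)$, we have
$$U(u;v,x)=q(u,v)\,\delta(x)-\sum_{i=1}^bq(u,x_i)\,\delta(x_1,\ldots,v,\ldots,x_b),$$
where $v$ stands in the $i$-th place. It follows that
$$U(u;v,x)-U(v;u,x)=\sum_{i=1}^b\delta\big(x_1,\ldots,\,q(v,x_i)u-q(u,x_i)v,\,\ldots,x_b\big).$$
So $\delta$ is invariant exactly when $U$ is symmetric in its first two arguments. This holds if $U=0$. Conversely, if it holds, the transposition $(12)$ fixes $U$, while $(23)$ changes its sign. The relation $((12)(23))^3=1$ then gives $U=-U$.
\cqfd

\begin{lemm}\label{contr}
If $T$ satisfies condition 3) of Theorem \ref{main}, it has an invariant determinant.
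\end{lemm}

{\bf Proof.}
Invariance is preserved by permutations of the arguments. It is also preserved by composing two arguments with the coevaluation $q^\vee:\un\to T\otimes T$. Indeed, by the duality identities, these two arguments contribute
$$\tau(\ldots,u\otimes v-v\otimes u)\quad{\rm and}\quad\tau(\ldots,v\otimes u-u\otimes v)$$
to the sum defining invariance, and these terms cancel.

Let $\tau$ be as in 3). Its realization is killed by $\mathfrak{so}(V)$, so it is the sum of an $O(V)$-invariant form and a non zero form transforming by the character $\det$. It is therefore non zero on the subspace of $V^{\otimes N}$ where $O(V)$ acts by $\det$. By the first fundamental theorem for $SO(V)$ \cite{We}, this subspace is spanned by the permutations of
$${\rm vol}\otimes(q^\vee)^{\otimes(N-b)/2},$$
where ${\rm vol}\in V^{\otimes b}$ is a non zero alternating tensor. We can thus permute the arguments of $\tau$, contract $N-b$ of them with copies of $q^\vee$, and antisymmetrize the others, so as to obtain a morphism with non zero realization. This is an invariant determinant.
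\cqfd

{\bf Proof of the equivalence of 1), 2) and 3).}
Under 1), every morphism alternating in $b+1$ variables vanishes, so every determinant satisfies (\ref{schouten}). Proposition \ref{propdet} gives the converse. Lemma \ref{inv} shows that 2) implies 3), with $\tau=\delta$. Lemmas \ref{contr} and \ref{inv} show that 3) implies 2).
\cqfd

{\bf Proof of Corollary \ref{coro}, granting Theorem \ref{main}.}
Condition 1) holds, so Conjecture \ref{conj} holds for $S$ by Yin's theorem. Moreover, (\ref{gram}) shows that $\delta\times\delta\in R(S^{2b})$.

The rings $R(S^m)$ are stable under pull-back by projections. They are also stable under push-forward, because $R(S^m)$ is spanned by monomials in which no index is repeated \cite[Section 1]{Vo}. Each pull-back of $\delta$ to $S^m$ has the form $\Gamma_*\delta$ with $\Gamma\in R(S^{b+m})$. A product of two such classes is the image of $\delta\times\delta$ under an element of $R(S^{2b+m})$, so it lies in $R(S^m)$. Every element of our subalgebra can therefore be written
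$$z=z_0+z_1,\qquad z_0\in R(S^m),\quad z_1=\Gamma_*\delta,\quad\Gamma\in R(S^{b+m}).$$

Let $O(V)$ act on $H^*(S,\mathbb{Q})$, trivially on $V^\perp$. The induced actions on the powers of $S$ preserve products and push-forwards by projections, and fix the classes coming from the rings $R$. A reflection thus fixes $[z_0]$ and changes the sign of $[z_1]$.

Suppose that $[z]=0$. Then $[z_0]=[z_1]=0$. Conjecture \ref{conj} gives $z_0=0$. It also gives $z_1\times\delta=0$, since this cycle lies in $R(S^{m+b})$. Intersecting with the pull-back of $\delta$ from the last $b$ factors and projecting to $S^m$, we find $cz_1=0$. Hence $z=0$.

Finally, if ${\rm End}_{Hdg}V=\mathbb{Q}$, the Hodge group of $S$ is $SO(V)$ by Zarhin's theorem \cite{Za}. The Hodge classes on $S^m$ are its invariants, and by the first fundamental theorem they all come from our subalgebra.
\cqfd

\section{Case of a Clifford module}

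Let $(\Sigma,\gamma)$ be a Clifford module. We denote by $\Alt$ the signed average over the permutations of the variables $v_i$, and we put
$$\gamma(v_1,\ldots,v_m)=\Alt\big[\gamma(v_1)\cdots\gamma(v_m)\big].$$
The two identities below are classical for vector spaces. We give a proof that uses no basis, and so applies to motives.

\begin{lemm}\label{commut}
Write $\Gamma=\gamma(v_1,\ldots,v_m)$. Then
\begin{align}
\gamma(w)\Gamma-(-1)^m\Gamma\gamma(w)&=2\sum_{i=1}^m(-1)^{i-1}q(w,v_i)\,\gamma(v_1,\ldots,\widehat{v_i},\ldots,v_m),\label{minus}\\
\gamma(w)\Gamma+(-1)^m\Gamma\gamma(w)&=2\,\gamma(w,v_1,\ldots,v_m).\label{plus}
\end{align}
\end{lemm}

{\bf Proof.}
For $0\leq k\leq m$, set
$$X_k=(-1)^k\Alt\big[\gamma(v_1)\cdots\gamma(v_k)\,\gamma(w)\,\gamma(v_{k+1})\cdots\gamma(v_m)\big].$$
By (\ref{cliff}),
$$X_{k-1}-X_k=2\Alt\big[q(w,v_1)\,\gamma(v_2)\cdots\gamma(v_m)\big],$$
which does not depend on $k$. Summing over $k$ gives (\ref{minus}). The $X_k$ are in arithmetic progression, so their mean is $(X_0+X_m)/2$. This mean is also $\gamma(w,v_1,\ldots,v_m)$, which gives (\ref{plus}).
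\cqfd

Since $\Sigma$ is dualizable, each morphism $f:M\otimes\Sigma\to\Sigma$ has a partial trace $\tr f:M\to\un$. Its realization is the supertrace on $H^*(\Sigma)$, and it is cyclic:
$$\tr\big(f(x)g(y)\big)=\tr\big(g(y)f(x)\big).$$
We use no other property of $\Sigma$.

\medskip

{\bf End of the proof of Theorem \ref{main}.}
We first show that 4) implies 2). Let $(\Sigma,\gamma,\epsilon)$ be chiral, and define
$$\delta(v_1,\ldots,v_b)=\tr\big(\epsilon\,\gamma(v_1,\ldots,v_b)\big).$$
This morphism is alternating. In cohomology the $\gamma(e_i)$ anticommute, so $\delta(e_1,\ldots,e_b)$ is the supertrace of $\epsilon\gamma(e_1)\cdots\gamma(e_b)$. Thus $\delta$ is a determinant.

Put $\Gamma=\gamma(v_0,\ldots,v_b)$. Cyclicity and the commutation rule for $\epsilon$ give
$$\tr\big(\epsilon\,\Gamma\gamma(w)\big)=\tr\big(\gamma(w)\,\epsilon\,\Gamma\big)=(-1)^{b+1}\tr\big(\epsilon\,\gamma(w)\Gamma\big).$$
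Now apply $\tr(\epsilon\,\cdot)$ to (\ref{minus}), with $m=b+1$. The left hand side vanishes by the last formula. The right hand side is twice the left hand side of (\ref{schouten}). This proves 2).

It remains to show that 1) implies 4). Under 1), the sum
$$\textstyle\Sigma=\bigoplus_{k\geq0}\bigwedge^kT$$
is finite, hence is a Chow motive. Let $\lambda(v)$ be exterior multiplication by $v$, and let
$$\iota(v)(x_1\wedge\cdots\wedge x_k)=\sum_i(-1)^{i-1}q(v,x_i)\,x_1\wedge\cdots\wedge\widehat{x_i}\wedge\cdots\wedge x_k.$$
It follows from these formulas that the operators $\lambda$ anticommute, that the operators $\iota$ anticommute, and that
$$\iota(u)\lambda(v)+\lambda(v)\iota(u)=q(u,v).$$
So $\gamma=\lambda+\iota$ satisfies (\ref{cliff}).

Let $\epsilon\in{\rm End}\,\Sigma$ be the composition of $\gamma(v_1,\ldots,v_b)$ with $\omega\otimes{\rm id}_\Sigma$, where $\omega$ is the transpose of a determinant. For $m=b$, the right hand side of (\ref{plus}) vanishes, because $\bigwedge^{b+1}T=0$. Hence $\epsilon\gamma(w)=(-1)^{b+1}\gamma(w)\epsilon$. In cohomology, $\epsilon$ is a non zero multiple of $\gamma(e_1)\cdots\gamma(e_b)$, whose square is $\pm1$. Since $H^*(\Sigma)=\bigwedge^*V$ is even of dimension $2^b$, the required supertrace is non zero.
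\cqfd

The same argument applies to modules over the Lie algebra of $T$. Put $R_{u,v}\,x=q(v,x)u-q(u,x)v$. An \emph{action of $\mathfrak{so}(T)$} on a Chow motive $M$ is a morphism $\rho:T\otimes T\otimes M\to M$, alternating in its first two arguments, such that
\begin{equation}\label{lie}
[\rho(u,v),\rho(x,y)]=\rho(R_{u,v}\,x,y)+\rho(x,R_{u,v}\,y).
\end{equation}
Its realization is a representation of $\mathfrak{so}(V)$ on $H^*(M)$.

\begin{prop}
Suppose that $\mathfrak{so}(T)$ acts on a Chow motive $M$. Suppose also that, for some $N$, the supertrace of $X^N$ on $H^*(M)$, viewed as a polynomial in $X\in\mathfrak{so}(V)$, is not invariant under $O(V)$. Then $T$ satisfies the conditions of Theorem \ref{main}.
\end{prop}

{\bf Proof.}
Let $P=\rho(x_1,y_1)\cdots\rho(x_N,y_N)$ and $\tau=\tr P$. By cyclicity, $\tr[\rho(u,v),P]=0$. Expanding this commutator with (\ref{lie}) shows that $\tau$ is invariant. By hypothesis its realization is not fixed by $O(V)$, so 3) holds.
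\cqfd

\begin{rema}{\rm
The natural candidate for $\Sigma$ in the $K3$ case is $\mathfrak{h}^1$ of a Kuga--Satake variety. The Kuga--Satake correspondence is known to be algebraic for special families, see for instance \cite{Fl}. A proof for all $K3$ surfaces was announced in \cite{OAI}, but has been withdrawn. Algebraicity alone gives (\ref{cliff}) only in cohomology, whereas Theorem \ref{main} needs it modulo rational equivalence. We do not know how to construct a chiral Clifford module for the general $K3$ surface.}
\end{rema}

\section{Case of a subvariety of the Hilbert scheme}

We deduce Theorem \ref{sub} from the following lemma, whose proof is given at the end.

\begin{lemm}\label{cut}
Let $j\geq0$, and let $Z\subset S^r$ be an irreducible closed subvariety of dimension at least $r+j$. There exist an irreducible closed subvariety $Z'\subset Z$ and a set $J$ of $j$ indices such that:

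1) the projection $Z'\to S^J$ is surjective and generically finite;

2) for $i\notin J$, the image $pr_i(Z')$ is a point or a rational curve.
\end{lemm}

{\bf Proof of Theorem \ref{sub}.}
Suppose that the general member of $W$ is supported at $r$ points, with multiplicities $m_1,\ldots,m_r$. The corresponding fibre of $S^{[n]}\to S^{(n)}$ has dimension $n-r$ \cite{Br}. The image $\overline W\subset S^{(n)}$ of $W$ thus has dimension at least $r+k$. Choose an irreducible $Z\subset S^r$ that maps onto $\overline W$ under $(x_i)\mapsto\sum m_ix_i$, and apply Lemma \ref{cut} to obtain $Z'$ and $J$.

The projection $Z'\times_{S^{(n)}}\widetilde W\to Z'$ is surjective. Desingularizing a multisection of it, we get a smooth projective variety $Y$ of dimension $2j$, with morphisms
$$g:Y\to\widetilde W,\qquad p_1,\ldots,p_r:Y\to S.$$
The subscheme $g(y)$ has associated cycle $\sum m_ip_i(y)$, and the map $f=(p_i)_{i\in J}:Y\to S^J$ has degree $e>0$.

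The universal subscheme defines a morphism $\nu:\mathfrak{t}(S)\to\mathfrak{h}(\widetilde W)$. Its pull-back to $S\times Y$ is finite and flat over $Y$, so its fundamental cycle can be computed over the generic point of $Y$. This gives
$$g^*\circ\nu=\sum_{i=1}^rm_i\,p_i^*.$$
For $i\notin J$, the map $p_i$ factors through $\mathbb{P}^1$, because $Y$ is normal. A class in $CH^2(S\times\mathbb{P}^1)$ has the form $z\times\mathbb{P}^1+D\times{\rm pt}$, and $\pi$ kills the divisor $D$. Hence $p_i^*:\mathfrak{t}(S)\to\mathfrak{h}(Y)$ factors through the unit $\un\to\mathfrak{h}(Y)$. It follows that $g^*\circ\nu=f^*\circ\mu$, where
$$\mu(v)=a(v)\cdot1+\sum_{i\in J}m_i\,pr_i^*v$$
for some $a:\mathfrak{t}(S)\to\un$.

By the projection formula,
$$f_*g^*\big(\nu(v_1)\cdots\nu(v_j)\big)=e\,\mu(v_1)\cdots\mu(v_j).$$
Expand the product on the right and apply $\pi^{\otimes j}$. Since $\pi$ kills $1$, only the terms in which every index of $J$ occurs survive, and in those terms each index occurs once. The composition
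$$\mathfrak{t}(S)^{\otimes j}\xrightarrow{\ \nu^j\ }\mathfrak{h}(\widetilde W)\xrightarrow{\ f_*g^*\ }\mathfrak{h}(S^J)\xrightarrow{\ \pi^{\otimes j}\ }\mathfrak{t}(S)^{\otimes j}$$
is therefore equal to
$$e\,\Big(\prod_{i\in J}m_i\Big)\sum_{\sigma\in\mathfrak{S}_j}\sigma.$$
This is a non zero multiple of the identity on $\Sym^j\mathfrak{t}(S)$, which is thus a direct summand of $\mathfrak{h}(\widetilde W)$.

A direct summand of a finite-dimensional motive is finite-dimensional \cite{Ki}. The last assertion follows from the case $j=1$ and Yin's theorem.
\cqfd

{\bf Proof of Lemma \ref{cut}.}
We use induction on $r$. If $j=0$, we take for $Z'$ a point. Assume $j\geq1$, and put $d=\dim Z$. Let $p:Z\to S$ be the last projection, and let $\phi:Z\to S^{r-1}$ be the projection to the other factors.

If the general fibre of $\phi$ has dimension $2$, then $Z=\phi(Z)\times S$. We apply the induction hypothesis to $\phi(Z)$ and $j-1$, and take the product of the result with $S$.

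Otherwise, we claim that there is an irreducible closed $Z_1\subset Z$ such that $p(Z_1)$ is a point or a rational curve, and $\dim\phi(Z_1)\geq d-1$. Granting this, the induction hypothesis for $\phi(Z_1)$ and $j$ gives $Z''\subset\phi(Z_1)$. Any irreducible $Z'\subset Z_1$ that is generically finite onto $Z''$ then has the required properties.

To prove the claim, recall that by the Bogomolov--Mumford theorem \cite{MM}, $S$ carries an ample effective divisor $C$ whose components are rational. If $p(Z)$ is a point or lies in $C$, take $Z_1=Z$. If not, $p^*C$ is an effective Cartier divisor on $Z$. Let $H$ be the pull-back under $\phi$ of an ample divisor. It suffices to prove that
\begin{equation}\label{pos}
p^*C\cdot H^{d-1}>0,
\end{equation}
for then some component $Z_1$ of $p^*C$ satisfies $\dim\phi(Z_1)=d-1$.

In (\ref{pos}) we may replace $C$ by any member $C'$ of a large multiple of $|C|$ that does not contain $p(Z)$. If the general fibre of $\phi$ is a curve, it is embedded by $p$ and so meets $p^{-1}(C')$. Then $p^{-1}(C')$ maps onto $\phi(Z)$, which has dimension $d-1$. If $\phi$ is generically finite, we choose $C'$ through $p(z)$, where $z$ is a point at which $\phi$ is quasi-finite. In both cases some component of $p^{-1}(C')$ has an image of dimension $d-1$. Since $H$ is nef, this gives (\ref{pos}).
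\cqfd

\begin{rema}{\rm
The range $j\leq k$ in Theorem \ref{sub} cannot be enlarged. Let $W$ be the closure of the set of reduced subschemes having $n-k$ points on a fixed rational curve. It has dimension $n+k$ and is birational to $S^{(k)}\times\mathbb{P}^{n-k}$. It carries no non zero holomorphic form of degree $2k+2$, so $\Sym^{k+1}\mathfrak{t}(S)$ is not a summand of $\mathfrak{h}(\widetilde W)$.}
\end{rema}

\end{document}
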